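\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathsf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dimH}{dim_H}
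\DeclareMathOperator{\dimF}{dim_F}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\dimM}{dim_M}

\title{Exact Fourier Decay and Fine Structure of the Set of\\
Extreme Points of a Random Countable Stable Zonotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(F_\alpha\) be the set of extreme points of the stable zonotope
\(\bigoplus_k\Gamma_k^{-1/\alpha}[0,\eps_k]\subset\R^d\) with uniform
directions, where \(d\geq2\) and \(0<\alpha<1\). Kukushkin proved that its
Hausdorff dimension is \((d-1)\alpha\). We show that \(F_\alpha\) is almost
surely a Salem set and find the exact Fourier decay of the Gauss curvature
measure \(\mu\) that it carries:
\[
 \limsup_{|\xi|\to\infty}
 \frac{|\xi|^{(d-1)\alpha/2}\,|\widehat\mu(\xi)|}{\sqrt{\log|\xi|}}
 =\sqrt{2d\Lambda},
\]
with an explicit constant \(\Lambda\in(0,\infty)\). The Fourier, Hausdorff,
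packing and Minkowski dimensions of \(F_\alpha\) all coincide. We also obtain a
dimension formula valid for all subsets of \(F_\alpha\) at once, an integral
test for its packing measure, and the whole spectrum of upper local dimensions
of \(\mu\).
\end{abstract}

\noindent\textbf{Keywords:} random countable zonotope, extreme point, Salem
set, packing measure, multifractal spectrum, Poisson hyperplanes.

\section{Introduction}

A stable random compact convex set can have a random shape only if its index
satisfies \(0<\alpha<1\)~\cite{gine}. In this range stable sets are built from
LePage series~\cite{dmz}, and the simplest choice of summands, namely
segments, produces the random countable zonotope \(Z_\alpha\). All of its Gauss
curvature is carried by the fractal set \(F_\alpha\) of its extreme points.

Davydov and Paulauskas~\cite{dp} computed the Hausdorff dimension of
\(F_\alpha\) in the plane and conjectured the value \((d-1)\alpha\) in
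\(\R^d\). For uniform directions this was proved by Kukushkin~\cite{kuk},
together with finiteness of the critical Hausdorff measure. His lower bound is
an energy estimate. In Fourier terms it gives decay of order \(|\xi|^{-s/2}\)
\emph{on average}, for each \(s<(d-1)\alpha\), but it gives no pointwise
decay. The packing and Minkowski dimensions and the multifractal behaviour
were left open in~\cite[Section~7]{kuk}.

Our main theorem replaces the averaged decay by an exact pointwise law, under
the same hypotheses. The power, the logarithmic correction and the constant
are all determined. In particular, \(F_\alpha\) is a Salem set. We follow
Kahane's method of high moments~\cite{kahane}, which was developed for
Gaussian images. Here the increments are asymmetric and each jump acts along
an entire great sphere, so the sharp constant requires further arguments.

We then refine the dimension formula in three ways: a uniform dimension
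theorem, a zero--infinity test for packing measure, and a multifractal
spectrum. For \(d=2\) these correspond to results on stable subordinators due
to Hawkes and Pruitt~\cite{hp}, to Taylor (see~\cite{ft}), and to Hu and
Taylor~\cite{ht}. For \(d\geq3\) there is no underlying subordinator, and we
work with the cells of a Poisson arrangement of great spheres.

\subsection{Notation and conventions}

We put \(N=d-1\). The letters \(c,C\) stand for positive constants, not
necessarily the same at each occurrence, which depend on \(d\), \(\alpha\) and
on parameters declared fixed. We write \(|\cdot|\) for the Euclidean norm and
\(\|\cdot\|_p\) for the norm of \(L^p(\PP)\). Distances on the sphere are
chordal. A \emph{dyadic} number is one of \(2,4,8,\ldots\)

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
notation & meaning\\
\midrule
\(\sigma\), \(s_d\) & uniform probability on \(\Sph\), surface area of \(\Sph\)\\
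\(B(z,r)\), \(B_S(u,r)\) & closed ball in \(\R^d\), closed cap in \(\Sph\)\\
\(P_u\) & orthogonal projection onto \(u^\perp\)\\
\(X\), \(\nn\), \(\mu\) & parametrizing field, Gauss map, curvature measure\\
\(H_k\), \(Q_t\) & the great sphere \(\Sph\cap\eps_k^\perp\), a cell at time \(t\)\\
\(M_t\), \(V_t\) & number of large jumps, total size of small jumps\\
\(f_g\), \(D_g\) & normalized Fourier integral with weight \(g\), its dispersion\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}

The results are stated in Section~\ref{sec:setup}, and their geometric
ingredients are prepared in Section~\ref{sec:geometry}.
Sections~\ref{sec:upper} and~\ref{sec:lower} bound the Fourier transform from
above and below. Section~\ref{sec:completion} proves the uniform dimension
theorem and finishes the main theorem. Sections~\ref{sec:packing}
and~\ref{sec:spectrum}, which use no Fourier analysis, treat packing measure
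and the multifractal spectrum. Section~\ref{sec:discussion} lists remaining
questions. The constant \(\Lambda\) is computed in
Appendix~\ref{app:technical}, and the quoted results are stated in
Appendix~\ref{app:standard}.

\section{Problem setting and main results}\label{sec:setup}

\subsection{The zonotope and its curvature measure}

Let \(\Gamma_1<\Gamma_2<\cdots\) be the points of a unit-rate Poisson process
on \((0,\infty)\), marked by independent directions \(\eps_k\) with law
\(\sigma\). The weights \(\gamma_k=\Gamma_k^{-1/\alpha}\) are almost surely
summable. As in~\cite{kuk}, put
\[
 Z_\alpha=\bigoplus_{k\geq1}\gamma_k[0,\eps_k],\qquad
 F_\alpha=\ext Z_\alpha,\qquad
 X(u)=\sum_{k\geq1}\gamma_k\eps_k\1_{\{\ip u{\eps_k}>0\}}.
\]
By Lemma~\ref{lem:faces}, the set \(F_\alpha\) is compact and each of its
points \(z\) has a unique outer unit normal \(\nn(z)\). The probability
measure \(\mu=X_\#\sigma\) is the normalized Gauss curvature measure of
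\(Z_\alpha\), and its support is \(F_\alpha\). We write
\(\widehat\mu(\xi)=\int e^{i\ip\xi z}\mu(\dd z)\).

\subsection{Fourier decay and dimension}

The Hausdorff, packing and Minkowski dimensions are denoted by \(\dimH\),
\(\dimP\) and \(\dimM\); see~\cite{mattila}.

\begin{definition}[Salem set]
For a compact \(K\subset\R^d\), the Fourier dimension \(\dimF K\) is the
supremum of those \(s\in[0,d]\) for which some probability measure on \(K\)
has Fourier transform \(O(|\xi|^{-s/2})\). One always has
\(\dimF K\leq\dimH K\) \cite[Chapter~12]{mattila}. If equality holds, \(K\) is
a \emph{Salem set}.
\end{definition}

Let \(\dd\omega\) be surface measure on \(S^{N-1}\), or counting measure if
\(N=1\). For \(w\in\R^N\) set
\[
 \Psi(w)=\frac{\Gamma(1-\alpha)}{s_d}\int_{S^{N-1}}|\omega_1|^\alpha
 \Bigl(\cos\tfrac{\pi\alpha}2\,|\ip w\omega|
 -i\sin\tfrac{\pi\alpha}2\,\sgn(\omega_1)\ip w\omega\Bigr)\dd\omega,
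\]
and define
\begin{equation}\label{eq:Lambda}
 \Lambda=\frac1{s_d}\int_{\R^N}e^{-\Psi(w)}\dd w\;
 \int_{\Sph}(1-u_1^2)^{-N\alpha/2}\,\sigma(\dd u).
\end{equation}
Both integrals are finite and strictly positive (Appendix~\ref{app:positive}).

\begin{theorem}[Main result]\label{thm:main}
Let \(d\geq2\) and \(0<\alpha<1\). Almost surely,
\begin{equation}\label{eq:main}
 \limsup_{|\xi|\to\infty}
 \frac{|\xi|^{(d-1)\alpha/2}\,|\widehat\mu(\xi)|}{\sqrt{\log|\xi|}}
 =\sqrt{2d\Lambda},
\end{equation}
and \(F_\alpha\) is a Salem set with
\[
 \dimF F_\alpha=\dimH F_\alpha=\dimP F_\alpha=\dimM F_\alpha=(d-1)\alpha.
\]
\end{theorem}

\begin{remark}[the planar constant]
For \(d=2\), evaluating~\eqref{eq:Lambda} gives
\(\Lambda=2^\alpha\cos(\pi\alpha/2)/\Gamma(1-\alpha/2)^2\).
\end{remark}

\subsection{Fine structure}

\begin{theorem}[uniform dimension]\label{thm:uniform}
Almost surely, every set \(A\subset F_\alpha\) satisfies
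\[
 \dim A=\alpha\dim\nn(A),
\]
where \(\dim\) is the Hausdorff, packing, upper Minkowski or lower Minkowski
dimension.
\end{theorem}

For a gauge \(\varphi\), let \(\mathcal P_0^\varphi(A)\) be the limit, as
\(\delta\downarrow0\), of the supremum of \(\sum_i\varphi(r_i)\) over disjoint
families of balls \(B(z_i,r_i)\) with \(z_i\in A\) and \(0<r_i\leq\delta\).
The packing measure \(\mathcal P^\varphi(A)\) is the infimum of
\(\sum_j\mathcal P_0^\varphi(A_j)\) over countable covers \((A_j)\) of \(A\).

\begin{theorem}[packing measure]\label{thm:packing}
Let \(\varphi(r)=r^{(d-1)\alpha}\psi(r)\), where \(\psi\) is positive and
nondecreasing on \((0,1]\). Almost surely,
\[
 \mathcal P^\varphi(F_\alpha)=
 \begin{cases}0\\ \infty\end{cases}
 \quad\text{according as}\quad
 \int_0^1\psi(r)^{d/(d-1)}\,\frac{\dd r}r\ \
 \begin{cases}<\infty\\ =\infty.\end{cases}
\]
\end{theorem}

Finally, put
\[
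 \overline d(z)=\limsup_{r\downarrow0}\frac{\log\mu(B(z,r))}{\log r},
 \qquad E_\beta=\{z\in F_\alpha:\overline d(z)=\beta\}.
\]

\begin{theorem}[multifractal spectrum]\label{thm:spectrum}
Almost surely the following holds for all \(\beta\) simultaneously. The set
\(E_\beta\) is nonempty exactly when
\((d-1)\alpha\leq\beta\leq d(d-1)\alpha\), and then
\[
 \dimH E_\beta=\frac{d(d-1)\alpha^2}{\beta}-\alpha.
\]
\end{theorem}

\subsection*{Idea of the proof}

The frequency \(\xi\) mainly feels the jumps with
\(\Gamma_k\lesssim t=|\xi|^\alpha\). Their great spheres cut \(\Sph\) into
about \(t^N\) cells, and square-root cancellation suggests the size
\(t^{-N/2}\) for \(\widehat\mu(\xi)\).

For the \emph{upper bound} we divide the sphere into separated blocks.
Multiplying the integrals over the blocks by independent random phases
changes the moments of their sum by a negligible amount, up to any
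polylogarithmic order. The randomized sum is conditionally sub-Gaussian. Its
conditional variance depends only on nearby increments of \(X\), and it
concentrates near \(\Lambda\) after normalization.

For the \emph{lower bound} we use larger blocks. The random phases can then be
chosen independently for two frequencies of size \(R\), unless the pair
belongs to a set of relative volume about \(R^{-d}\). A second moment argument
now yields the factor \(2d\).

The \emph{fine structure} is governed by abnormally small cells. The expected
number of cells of inradius at most \(a\) at time \(t\) is \(O(t^da)\), and
this order is attained by small simplices. Monotonicity of the normal map
prevents the jumps across the facets of such a simplex from cancelling, so the
simplex produces a ball of small \(\mu\)-mass.

\section{Geometric parametrization}\label{sec:geometry}

\subsection{Support faces and cells}

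We work on the almost sure event that \(\sum\gamma_k<\infty\), the \(\eps_k\)
are dense, and any \(d\) of them are linearly independent. A \emph{cell at
time \(t\)} is a component of \(\Sph\setminus\bigcup_{\Gamma_k\leq t}H_k\).
For \(A\subset\Sph\) let
\[
 M_t(A)=\#\{k:\Gamma_k\leq t,\ H_k\cap\overline A\neq\varnothing\},\qquad
 V_t(A)=\sum_{\Gamma_k>t}\gamma_k\1_{\{H_k\cap\overline A\neq\varnothing\}}.
\]

\begin{lemma}[normals and cells]\label{lem:faces}
The set \(F_\alpha\) is compact and contains \(X(\Sph)\). Each
\(z\in F_\alpha\) has a unique outer unit normal \(\nn(z)\), the map \(\nn\)
is continuous, and \(\nn(X(u))=u\). If \(H_k\) strictly separates
\(u=\nn(z)\) from \(v=\nn(z')\), then
\begin{equation}\label{eq:monotone}
 |z-z'|\geq\gamma_k\,|\ip{\eps_k}{u-v}|/|u-v|.
\end{equation}
Each \(z\in F_\alpha\) determines cells \(Q_t(z)\), decreasing in \(t\), whose
closures contain \(\nn(z)\). If \(Q_t(z)=Q_t(z')=Q\), then
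\(|z-z'|\leq V_t(Q)\). Moreover,
\begin{equation}\label{eq:cell-mass}
 \mu(B(z,r))\geq\sigma(Q_t(z))\qquad\text{whenever }r\geq V_t(Q_t(z)).
\end{equation}
\end{lemma}

\begin{proof}
A point \(z=\sum a_k\gamma_k\eps_k\), with \(a_k\in[0,1]\), maximizes
\(\ip u\cdot\) on \(Z_\alpha\) if and only if
\(a_k=\1_{\{\ip u{\eps_k}>0\}}\) for all \(k\) with \(u\notin H_k\). The
remaining \(\eps_k\) are linearly independent. So the support face is a
parallelotope, the coefficients of \(z\) are unique, and \(z\) is extreme
exactly when they all lie in \(\{0,1\}\). Thus \(F_\alpha\) contains
\(X(\Sph)\) and is a continuous image of the compact set
\[
 \{(u,a)\in\Sph\times\{0,1\}^{\mathbb N}:
 (2a_k-1)\ip u{\eps_k}\geq0\text{ for all }k\}.
\]
If \(u,v\) are normals at \(z,z'\), every term of
\[
 \ip{z-z'}{u-v}=\sum_k\gamma_k(a_k-a_k')\ip{\eps_k}{u-v}
\]
is nonnegative. This gives~\eqref{eq:monotone}. Any two distinct directions
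are strictly separated by some \(H_k\), so the normal is unique, and it is
continuous by compactness.

Put \(Q_t(z)=\{v:(2a_k-1)\ip v{\eps_k}>0\text{ whenever }\Gamma_k\leq t\}\).
The \(\eps_k\) orthogonal to \(\nn(z)\) are linearly independent, so this set
contains points arbitrarily close to \(\nn(z)\). Two extreme points with the
same cell \(Q\) have the same \(k\)th coefficient if \(\Gamma_k\leq t\) or if
\(H_k\) misses \(\overline Q\). Hence they are within \(V_t(Q)\) of each other.
Since \(Q_t(X(v))=Q\) for \(v\in Q\), we obtain~\eqref{eq:cell-mass}.
\end{proof}

\subsection{Poisson representation}

The atoms \((\Gamma_k,\eps_k)\) form a Poisson process with intensity
\(\dd s\,\sigma(\dd x)\). For bounded measurable \(\phi:\Sph\to\R\), the
exponential formula gives
\begin{equation}\label{eq:char}
 \E e^{i\sum_k\gamma_k\phi(\eps_k)}
 =\exp\Bigl\{-\Gamma(1-\alpha)\int|\phi|^\alpha
 \bigl(\cos\tfrac{\pi\alpha}2-i\sin\tfrac{\pi\alpha}2\sgn\phi\bigr)
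 \dd\sigma\Bigr\}.
\end{equation}
We often use the elementary \emph{belt estimate}: a uniform unit vector \(x\)
in a Euclidean space of dimension at most \(d\) satisfies
\(\PP(|\ip\eta x|<a|\eta|)\leq Ca\). Also, the part of a belt of width \(a\)
inside a cap of radius \(\rho\) has \(\sigma\)-measure at most
\(Ca\rho^{N-1}\).

In particular, \(H_k\) meets a given set \(\overline A\) with probability at
most \(C\diam A\). Since \(\int_t^\infty(e^{(t/s)^{1/\alpha}}-1)\dd s=Ct\),
every deterministic \(A\) satisfies
\begin{equation}\label{eq:exp}
 \E\exp\{M_t(A)+t^{1/\alpha}V_t(A)\}\leq\exp\{Ct\diam A\}.
\end{equation}

\subsection{Traps}\label{sec:traps}

\begin{definition}[trapped direction]
A direction \(u\) is \emph{\((t,a)\)-trapped} if for each unit vector
\(e\perp u\) there is \(k\) with
\[
 t/2<\Gamma_k\leq t,\qquad 0<\ip{\eps_k}u\leq a,\qquad
 \ip{\eps_k}e\leq-1/(2N).
\]
We call \(w\) a \emph{\((t,a)\)-trap} if all points of \(B_S(w,a/3)\) are
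\((t,a)\)-trapped.
\end{definition}

\begin{lemma}[effect of a trap]\label{lem:trap}
Let \(c_0=1/(4N)\). A cell at time \(t\) that contains a \((t,a)\)-trapped
direction has diameter at most \(Ca\). There is a finite random \(t_0\) such
that, if \(t\geq t_0\), \(z\in F_\alpha\) and \(\nn(z)\) is
\((t,a)\)-trapped, then
\begin{equation}\label{eq:trap}
 \nn\bigl(F_\alpha\cap B(z,c_0t^{-1/\alpha})\bigr)\subset B_S(\nn(z),Ca),
 \qquad \mu(B(z,c_0t^{-1/\alpha}))\leq Ca^N.
\end{equation}
\end{lemma}

\begin{proof}
Let \(u\) be trapped and \(|u-v|\geq3Na\). Write
\(v=u\cos\theta+e\sin\theta\) with \(0<\theta\leq\pi\), and take \(k\) from
the definition. If \(\theta>\pi/2\), then \(\ip{\eps_k}v<0\). If
\(\theta\leq\pi/2\), then \(\sin\theta\geq|u-v|/\sqrt2\), whence
\[
 \ip{\eps_k}v\leq a-\frac{\sin\theta}{2N}<0,\qquad
 \ip{\eps_k}{u-v}\geq\frac{\sin\theta}{2N}\geq\frac{|u-v|}{3N}.
\]
In both cases \(H_k\) strictly separates \(u\) from \(v\), which proves the
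first claim. For large \(t\), uniform continuity of \(\nn\) excludes the case
\(\theta>\pi/2\) for normals at points within \(c_0t^{-1/\alpha}\) of each
other. The other case is excluded by~\eqref{eq:monotone}. This proves the
inclusion, and the mass bound follows from \(\nn(X(v))=v\).
\end{proof}

To construct traps near \(u_0\), choose, measurably in \(u_0\), the vertices
\(e_0,\ldots,e_N\) of a regular simplex inscribed in the unit sphere of
\(u_0^\perp\). Then \(\min_i\ip{e_i}e\leq-1/N\) for all unit \(e\perp u_0\).
Fix \(c_1>0\) so small that the caps \(B_S(e_i,c_1)\) are disjoint and any
\(y_i\in B_S(e_i,c_1)\) have the following two properties:
\begin{itemize}
\item \(\min_i\ip{y_i}e\leq-1/(2N)\) whenever \(|u-u_0|\leq c_1\) and
\(e\perp u\) is a unit vector;
\item any \(N\) of the vectors \(P_{u_0}y_i\) have determinant at least \(c\)
in absolute value.
\end{itemize}
For \(|w-u_0|\leq c_1/4\) and \(a\) below a small constant \(a_0\), the sets
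\[
 A_i(w,a)=\{y\in B_S(e_i,c_1):a/3<\ip yw<2a/3\},\qquad 0\leq i\leq N,
\]
have measure comparable to \(a\). If each of them contains some \(\eps_k\)
with \(t/2<\Gamma_k\leq t\), then \(w\) is a \((t,a)\)-trap. Denote this event
for \(w=u_0\) by \(\mathcal T(u_0,t,a)\). We have
\begin{equation}\label{eq:trap-prob}
 \PP(\mathcal T(u_0,t,a))\geq(1-e^{-cat})^d,
\end{equation}
and the events corresponding to different dyadic \(t\) are independent.

\begin{lemma}[size of cells]\label{lem:uniform}
There is a constant \(K\) such that almost surely, for all large dyadic
\(t\), every direction is \((t,Kt^{-1}\log t)\)-trapped, and
\begin{equation}\label{eq:uniform}
 M_t(A)+t^{1/\alpha}V_t(A)\leq C\log t
\end{equation}
whenever \(A\) is a cell at time \(t\) or a cap of radius \(1/t\). Moreover,
if \(Q\) is the cell at time \(t\geq1\) containing a fixed direction, then
\begin{equation}\label{eq:cell-moment}
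 \E\,V_t(Q)^q\leq C_qt^{-q/\alpha},\qquad q\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Put \(a=Kt^{-1}\log t\) and take an \(a/3\)-net of at most \(Ct^N\) points.
For large \(K\), \eqref{eq:trap-prob} and the Borel--Cantelli lemma show that
eventually all net points are traps. By Lemma~\ref{lem:trap}, each set \(A\)
in question then lies in a cap of radius \(Ca\) about a net point. Applying
\eqref{eq:exp}, Markov's inequality and the Borel--Cantelli lemma to these
caps gives~\eqref{eq:uniform}.

By \eqref{eq:trap-prob} and Lemma~\ref{lem:trap}, all moments of \(t\diam Q\)
are bounded uniformly in \(t\). Conditionally on the atoms up to time \(t\),
\eqref{eq:exp} bounds the \(q\)th moment of \(t^{1/\alpha}V_t(Q)\) by
\(C_q(1+t\diam Q)^q\). This gives~\eqref{eq:cell-moment}.
\end{proof}

\section{Upper bound for the Fourier transform}\label{sec:upper}

In this section and the next, \(t=|\xi|^\alpha\) and \(e=\xi/|\xi|\). The
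centred field \(\widetilde X=X-\frac12\sum\gamma_k\eps_k\) satisfies
\[
 \widetilde X(u)=\tfrac12\sum_k\gamma_k\eps_k\sgn\ip u{\eps_k}
 =-\widetilde X(-u),\qquad u\notin\textstyle\bigcup_kH_k.
\]
A \emph{weight} is a deterministic Borel function \(g:\Sph\to\mathbb C\) with
\(|g|\leq1\) and \(g(-u)=\overline{g(u)}\). Set
\[
 f_g(\xi)=t^{N/2}\int g(u)\,e^{i\ip\xi{\widetilde X(u)}}\,\sigma(\dd u).
\]
This variable is real, and \(|f_1(\xi)|=|\xi|^{N\alpha/2}|\widehat\mu(\xi)|\).

\subsection{Unbalanced clusters}

It is essential that the loss in the next lemma is only polynomial in \(m\).
The proof restricts the problem to a random great circle, much as in the
comparison of Wasserstein and sliced Wasserstein distances in~\cite{cco}.

\begin{lemma}[unbalanced cluster]\label{lem:cluster}
There is \(h_0\in(0,1)\) with the following property. Let
\(u_1,\ldots,u_m\in\Sph\), \(0<b\leq1\), and
\(\xi_j=k_j\xi+k_j'\xi'\), where \(\xi,\xi'\in\R^d\) and
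\(k_j,k_j'\in\{-1,0,1\}\). Suppose that \(J\subset\{1,\ldots,m\}\) satisfies
\[
 \sum_{j\in J}k_j\neq0,\qquad \diam\{u_j:j\in J\}\leq h_0,\qquad
 |u_j\pm u_l|\geq b\quad(j\in J,\ l\notin J).
\]
Let \(L\) be the minimum of \(|P_{u_j}\eta|+b|\eta|\) over \(j\in J\) and
\(\eta=k\xi+k'\xi'\) with integers \(1\leq|k|\leq m\), \(|k'|\leq m\). Then
\[
 \Bigl|\E\exp\Bigl\{i\sum_{j=1}^m\ip{\xi_j}{\widetilde X(u_j)}\Bigr\}\Bigr|
 \leq\exp\{-cm^{-8}bL^\alpha\}.
\]
\end{lemma}

\begin{proof}
Let \(\phi(x)=\frac12\sum_j\ip{\xi_j}x\sgn\ip{u_j}x\). By~\eqref{eq:char} we
must show that \(\int|\phi|^\alpha\dd\sigma\geq cm^{-8}bL^\alpha\).

\step{Step 1: a random great circle.}
Let \((p,p')\) be a uniform orthonormal pair, let \(P\) be the projection onto
its span, and put \(x(\theta)=p\cos\theta+p'\sin\theta\). The uniform measure
on this circle averages to \(\sigma\). Let
\(\theta(u)\in\R/2\pi\mathbb Z\) be the angle at which \(\ip u{x(\theta)}\)
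crosses zero upwards. By invariance, \(x(\theta(u))\) is uniform on the unit
sphere of \(u^\perp\).

Put \(\tau=cb/m^2\). If \(c\) and \(h_0\) are small, the following hold
together with probability at least \(1/2\):
\begin{enumerate}
\item[(a)] \(\theta(u_j)\) is farther than \(\tau\) from \(\theta(\pm u_l)\)
for \(j\in J\), \(l\notin J\);
\item[(b)] \(\theta(u_j)\) is farther than \(\tau\) from \(\theta(-u_l)\) for
\(j,l\in J\);
\item[(c)] \(|\ip\eta{x(\theta(u_j))}|\geq cm^{-3}|P_{u_j}\eta|\) and
\(|P\eta|\geq cm^{-3}|\eta|\) for all \(j,\eta\) in the definition of \(L\).
\end{enumerate}
Indeed, failure of (a) for a given pair implies
\(|\ip{u_l}{x(\theta(u_j))}|\leq\tau\). Since \(|P_{u_j}u_l|\geq b/2\), this
has probability at most \(C\tau/b\). Property (b) holds as soon as
\(|Pu_j|\geq4h_0\) for one \(j\in J\), since then all \(Pu_l\), \(l\in J\),
are within angle \(\pi/6\) of \(Pu_j\). This has probability at least
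\(1-Ch_0\). Property (c) follows from the belt estimate and a union bound over
at most \(Cm^3\) events. Fix a circle satisfying (a)--(c).

\step{Step 2: an uncompensated jump.}
Split the angles \(\theta(u_j)\), \(j\in J\), into maximal chains whose
consecutive gaps are at most \(\tau\). Some chain, with index set \(J'\), has
\(\sum_{J'}k_j\neq0\). It spans an arc \([\theta_-,\theta_+]\) of length at
most \(m\tau\). By (a) and (b), no other sign change occurs within distance
\(\tau\) of this arc. Put \(\eta=\sum_{J'}\xi_j\). For some vector \(\eta_0\),
\[
 \phi(x(\theta))=
 \begin{cases}
 \ip{\eta_0}{x(\theta)},&\theta_--\tau<\theta<\theta_-,\\
 \ip{\eta_0+\eta}{x(\theta)},&\theta_+<\theta<\theta_++\tau.
 \end{cases}
\]
Consider the seminorm \([y]=|\ip y{x(\theta_-)}|+\tau|Py|\). By (c),
\([\eta]\geq cm^{-5}L\). So \([y]\geq cm^{-5}L\) for one of
\(y=\eta_0\), \(y=\eta_0+\eta\).

On at least half of the corresponding interval, \(\theta\) is at distance at
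least \(\tau/4\) from the zeros of \(\ip y{x(\cdot)}\). There we have
\(|\ip y{x(\theta)}|\geq c\tau|Py|\), and also
\[
 [y]\leq|\ip y{x(\theta)}|+(m+2)\tau|Py|\leq Cm|\ip y{x(\theta)}|.
\]
Hence
\(\int|\phi(x(\theta))|^\alpha\dd\theta\geq c\tau(m^{-6}L)^\alpha
\geq cm^{-8}bL^\alpha\). Averaging over the circle finishes the proof.
\end{proof}

\subsection{Blocks and random phases}

For \(0<b\leq h\leq h_0\), an \emph{\((h,b)\)-system} consists of at most
\(Ch^{-N}\) Borel sets \(B_i\subset\Sph\) of diameter at most \(h\), such that
all the sets \(\pm B_i\) are at mutual distance at least \(b\) and their union
\(U\) has \(\sigma(U)\geq1-Cb/h\). To obtain one, take the Voronoi cells of a
maximal symmetric \(h/2\)-separated set and remove from each cell the points
within \(b\) of its complement. Each cell is bounded by at most \(C\) great
spheres, so it loses measure at most \(Cbh^{N-1}\).

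For a weight \(g\) vanishing outside \(U\), put
\[
 Y_i=t^{N/2}\int_{B_i}g\,e^{i\ip\xi{\widetilde X}}\dd\sigma,\qquad
 f_g^\zeta=2\sum_i\re(\zeta_iY_i),\qquad D_g=2\sum_i|Y_i|^2.
\]
Here the \(\zeta_i\) are auxiliary independent uniform points of the unit
circle, and \(\E_\zeta\) denotes averaging over them. Note that
\(f_g=2\sum_i\re Y_i\), and that for fixed \(\zeta\) we have
\(f_g^\zeta=f_{g'}\) for another weight \(g'\).

Under \(\E_\zeta\), the \(i\)th summand of \(f_g^\zeta\) is symmetric. Its
moment of order \(2q\) is \(\binom{2q}q|Y_i|^{2q}\), which does not exceed
that of a Gaussian variable with the same variance \(2|Y_i|^2\). Therefore
\begin{equation}\label{eq:khintchine}
 \E_\zeta(f_g^\zeta)^{2q}\leq\nu_q^{2q}D_g^q,\qquad
 \nu_q=((2q-1)!!)^{1/(2q)}\asymp\sqrt q.
\end{equation}

Let \(\Delta_m(\xi)=f_g^m-\E_\zeta(f_g^\zeta)^m\). This is the sum of those
monomials in the expansion of \(f_g^m\) in which, for some \(i\), the factors
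\(Y_i\) and \(\overline{Y_i}\) occur unequally often. Write each such monomial
as a multiple integral and apply Lemma~\ref{lem:cluster}, with \(J\) the set
of all variables lying in \(B_i\). Since \(2\sum_i\sigma(B_i)\leq1\), we get
\begin{equation}\label{eq:one}
 |\E\Delta_m(\xi)|\leq t^{Nm/2}\exp\Bigl\{-cm^{-8}b
 \inf_{g(u)\neq0}(|P_u\xi|+b|\xi|)^\alpha\Bigr\}.
\end{equation}
The same argument applies to a product of two monomials. If
\(|\xi|,|\xi'|\leq2R\) and \(|k\xi+k'\xi'|\geq L\) for all integers
\(1\leq|k|\leq m+m'\), \(|k'|\leq m+m'\), then
\begin{equation}\label{eq:two}
 |\E\Delta_m(\xi)\Delta_{m'}(\xi')|
 \leq(2R)^{N\alpha(m+m')/2}\exp\{-c(m+m')^{-8}b^2L^\alpha\}.
\end{equation}

\begin{lemma}[mean dispersion]\label{lem:mean}
For every system and every weight vanishing outside \(U\),
\begin{equation}\label{eq:mean}
 \E D_g\leq C\int|g(u)|\,|P_ue|^{-N\alpha}\,\sigma(\dd u).
\end{equation}
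Fix \(\delta\in[0,1)\) and let \(g=\1_U\1_{\{|P_ue|>\delta\}}\). If
\(b/h\to0\) and \(tb\to\infty\), then \(\E D_g\to\Lambda_\delta\), uniformly
in \(e\) and in the system, where \(\Lambda_\delta\leq\Lambda_0=\Lambda\).
\end{lemma}

This computation is carried out in Appendix~\ref{app:mean}.

\subsection{Gaussian moment bounds}

\begin{proposition}[high moments]\label{prop:moments}
For large \(|\xi|\), uniformly over weights \(g\) and integers
\(1\leq q\leq\log^6|\xi|\),
\begin{align}
 \|f_g(\xi)\|_{2q}&\leq C\sqrt q\,\bigl(\sigma\{g\neq0\}^c+|\xi|^{-c}\bigr),
 \label{eq:rough}\\
 \|f_1(\xi)\|_{2q}&\leq\bigl(\sqrt\Lambda+o(1)\bigr)\nu_q.\label{eq:sharp}
\end{align}
\end{proposition}

\begin{proof}
The phase \(\ip\xi{X(u)}\) varies more slowly near \(u=\pm e\), so we work in
annuli about these poles. Fix \(\vartheta\) with
\(1/2<\vartheta<1/(1+\alpha)\), which is possible because \(\alpha<1\). Fix
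also \(\delta\in(0,1/2]\). In the first three steps we assume that \(g\)
vanishes outside \(\{\delta\rho<|P_ue|\leq\rho\}\), where
\(t^{-\vartheta}\leq\rho\leq1\). Put
\[
 M=t\rho^{1+\alpha}\geq t^c,\qquad h=\rho M^{1/(6d)-1},\qquad
 b=\rho M^{1/(12d)-1},
\]
and take an \((h,b)\)-system.

\step{Step 1: randomizing the phases.}
Suppose first that \(g\) also vanishes outside \(U\). We have
\(b(\delta\rho|\xi|)^\alpha=\delta^\alpha M^{1/(12d)}\), so \eqref{eq:one}
gives \(|\E\Delta_{2q}|\leq t^{-2q}\) for large \(|\xi|\).
By~\eqref{eq:khintchine},
\[
 \|f_g\|_{2q}\leq\nu_q\|D_g\|_q^{1/2}+t^{-1}.
\]

\step{Step 2: concentration of the dispersion.}
We have \(0\leq D_g\leq t^N\) and
\[
 D_g=2t^N\sum_i\iint_{B_i\times B_i}\overline{g(u)}g(v)\,
 e^{i\ip\xi{X(v)-X(u)}}\,\sigma(\dd u)\sigma(\dd v).
\]
Adding an atom \((s,x)\) affects only pairs \((u,v)\) separated by
\(x^\perp\). For such a pair with \(g(u)\neq0\), we have \(|\ip xu|\leq h\),
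and hence \(|\ip xe|\leq h+\rho\leq2\rho\). These pairs have total measure at
most \(Ch\rho^{N-1}\cdot h^N\). Moreover,
\[
 t^Nh^{N+1}\rho^{N-1}=\rho^{N(1-\alpha)}M^{-5/6}\leq M^{-5/6}.
\]
So the atom changes \(D_g\) by at most
\[
 \beta\min\{1,s^{-1/\alpha}|\xi|\rho\}\,\1_{\{|\ip xe|\leq2\rho\}},
 \qquad\beta=CM^{-5/6}.
\]
The integral of the square of this bound against \(\dd s\,\sigma(\dd x)\) is
at most \(C\beta^2(|\xi|\rho)^\alpha\rho=C\beta^2M\).
Proposition~\ref{prop:wu} yields
\[
 \PP\bigl(|D_g-\E D_g|>\beta M^{2/3}\bigr)\leq2\exp\{-cM^{1/3}\}.
\]
Since \(\beta M^{2/3}=CM^{-1/6}\), it follows that
\(\|D_g\|_q\leq\E D_g+t^{-c}\).

\step{Step 3: filling the gaps.}
Now drop the assumption that \(g\) vanishes outside \(U\). Averaging over
Haar-distributed rotations \(O\) gives
\(g=\sigma(U)^{-1}\int g\1_{OU}\dd O\), and \(\sigma(U)\to1\). A rotated
system is again a system. By Minkowski's inequality,
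\begin{equation}\label{eq:annulus}
 \|f_g\|_{2q}\leq(1+o(1))\,\nu_q
 \Bigl(\sup_O\,(\E D_{g\1_{OU}})^{1/2}+t^{-c}\Bigr),
\end{equation}
where each dispersion refers to the rotated system.

\step{Step 4: summing over annuli.}
Let \(g\) be any weight and \(m_g=\sigma\{g\neq0\}\). Split \(g\) over the
annuli with \(\delta=1/2\) and \(\rho=2^{-j}\geq t^{-\vartheta}\). On one
annulus, \eqref{eq:mean} bounds the mean dispersion by
\[
 C\rho^{-N\alpha}\min\{m_g,\rho^N\}\leq C(m_g\rho^N)^{(1-\alpha)/2}.
\]
The square roots of these bounds sum to at most \(Cm_g^{(1-\alpha)/4}\), and
there are \(O(\log t)\) error terms \(t^{-c}\). The two remaining polar caps
contribute at most \(Ct^{N/2-N\vartheta}\) to \(|f_g|\). This
proves~\eqref{eq:rough}.

Finally, apply \eqref{eq:annulus} and Lemma~\ref{lem:mean} with \(\rho=1\) to
\(\1_{\{|P_ue|>\delta\}}\), and apply \eqref{eq:rough} to the complementary
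indicator. This gives
\(\|f_1\|_{2q}\leq(\sqrt\Lambda+C\delta^c+o(1))\nu_q\). As \(\delta\) is
arbitrary, \eqref{eq:sharp} follows.
\end{proof}

Let \(\Lambda'>\Lambda\). Markov's inequality with
\(q=\lfloor y^2/(2\Lambda')\rfloor\) and the bound
\((2q-1)!!\leq\sqrt2\,(2q)^q\exp(-q)\) show that, for large \(|\xi|\),
\begin{equation}\label{eq:tail}
 \PP(|f_1(\xi)|\geq y)\leq C\exp\{-y^2/(2\Lambda')\},
 \qquad0\leq y\leq\log|\xi|.
\end{equation}

\begin{theorem}[upper bound]\label{thm:upper}
Almost surely, the upper limit in~\eqref{eq:main} is at most
\(\sqrt{2d\Lambda}\).
\end{theorem}

\begin{proof}
Let \(\mathcal A_R=\{R\leq|\xi|\leq2R\}\), with \(R\) dyadic. Apply
\eqref{eq:tail} with \(y=C\sqrt{\log R}\), for a large \(C\), on an
\(R^{-d}\)-net of \(\mathcal A_R\) of polynomial size. Since \(\widehat\mu\)
is Lipschitz, the Borel--Cantelli lemma gives
\[
 \widehat\mu(\xi)=O\bigl(|\xi|^{-N\alpha/2}\sqrt{\log|\xi|}\bigr)
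 \qquad\text{almost surely}.
\]
We have \(\mu=\chi\mu\) for some smooth compactly supported \(\chi\). Thus
\(\nabla\widehat\mu\) is the convolution of \(\widehat\mu\) with a Schwartz
function, and it obeys the same bound.

It therefore suffices to control \(f_1\) on a \((1/\log R)\)-net of
\(\mathcal A_R\) with \(O(R^d\log^dR)\) points. By \eqref{eq:tail} and the
Borel--Cantelli lemma, for any \(d'>d\) we eventually have
\(|f_1|\leq\sqrt{2d'\Lambda'\log R}\) on these nets. Let \(d'\downarrow d\)
and \(\Lambda'\downarrow\Lambda\).
\end{proof}

\section{Lower bound for the Fourier transform}\label{sec:lower}

\begin{theorem}[lower bound]\label{thm:lower}
Almost surely, the upper limit in~\eqref{eq:main} is at least
\(\sqrt{2d\Lambda}\).
\end{theorem}

\begin{proof}
Fix \(\kappa,\delta>0\) with \(\kappa+(d+2)\delta<d\). Let \(R\to\infty\) and
put
\[
 \ell=\sqrt{2\kappa\Lambda\log R},\qquad G(z)=R^{-(z-\ell)^2},\qquad
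 h=R^{-\delta\alpha/8},\qquad b=h^2.
\]
Take one \((h,b)\)-system for all \(\xi\in\mathcal A_R\). Write
\(f,f^\zeta,D\) for the variables associated with \(g=\1_U\), and let \(\av\)
denote the Lebesgue average over \(\mathcal A_R\). All estimates below are
uniform in \(\xi\in\mathcal A_R\).

\step{Step 1: the dispersion converges.}
The variables \(f_1-f\), \(2\re Y_i\) and \(2\operatorname{Im}Y_i\) are of the
form \(f_{g'}\) with \(\sigma\{g'\neq0\}\leq Ch\). By \eqref{eq:rough}, their
\(L^{2q}\)-norms are at most \(C\sqrt qR^{-c}\). There are polynomially many
blocks, so a large fixed \(q\) gives, with \(Y_*=\max_i|Y_i|\),
\begin{equation}\label{eq:small}
 \PP(|f_1-f|>1)\leq R^{-2d},\qquad\|Y_*\|_4\leq R^{-c}.
\end{equation}
Next,
\[
 \E_\zeta(f^\zeta)^4=3D^2-6\sum_i|Y_i|^4\geq3D^2-3Y_*^2D.
\]
Combining this with \eqref{eq:one} and \eqref{eq:sharp}, we obtain
\[
 3\|D\|_2^2-3\|Y_*\|_4^2\|D\|_2\leq\E f^4+o(1)\leq3\Lambda^2+o(1).
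\]
Thus \(\|D\|_2\leq\Lambda+o(1)\). Since \(\E D\to\Lambda\) by
Lemma~\ref{lem:mean}, we have \(D\to\Lambda\) in \(L^2\).

\step{Step 2: moderate deviations of the randomized sum.}
With probability tending to one, \(D=\Lambda+o(1)\) and \(Y_*\leq R^{-c}\).
Fix such a realization, and tilt the law of \(\zeta\) by \(\exp(sf^\zeta)\),
where \(s=\ell/D\). The summands of \(f^\zeta\) remain independent and bounded
by \(2Y_*\). Up to factors \(1+O(sY_*)\), the \(i\)th summand has logarithmic
moment generating function \(s^2|Y_i|^2\), tilted mean \(2s|Y_i|^2\), and
tilted variance \(2|Y_i|^2\).

By the Lindeberg theorem, the tilted law of \(f^\zeta-\ell\) tends to the
centred normal law with variance \(\Lambda\). Undoing the tilt gives
\[
 \PP_\zeta\bigl(|f^\zeta-\ell|\leq\sqrt\delta/2\bigr)
 \geq c\exp\{-\ell^2/(2D)-s\}=R^{-\kappa+o(1)}.
\]
Hence \(\E_\zeta G(f^\zeta)\geq R^{-\kappa-\delta}\) with probability tending
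to one. Markov's inequality for the proportion of frequencies where this fails
yields
\begin{equation}\label{eq:first}
 \PP\bigl(\av\E_\zeta G(f^\zeta)\geq\tfrac12R^{-\kappa-\delta}\bigr)\to1.
\end{equation}

\step{Step 3: decorrelation.}
Put \(\Delta(\xi)=G(f)-\E_\zeta G(f^\zeta)\) and \(m=\lceil\log^5R\rceil\).
We have \(G(z)=\int e^{is(z-\ell)}\lambda(\dd s)\), where \(\lambda\) is the
centred normal law with variance \(2\log R\). Restrict the integral to
\(|s|\leq\log^2R\), replace \(e^{isz}\) by its Taylor polynomial of degree
\(m-1\), and take the real part. This gives a polynomial
\(p(z)=\sum_{j<m}p_jz^j\) with
\[
 \sum_j|p_j|\leq\exp(\log^2R),\qquad
 |G(z)-p(z)|\leq2\exp(-\tfrac14\log^3R)+\frac{(|z|\log^2R)^m}{m!}.
\]
By \eqref{eq:rough}, \(\|f_{g'}^m\|_2\leq(C\sqrt m)^m\) for every weight
\(g'\). Hence \(\|G(f_{g'})-p(f_{g'})\|_2\leq R^{-3d}\) for large \(R\), and
so
\[
 \Bigl\|\Delta(\xi)-\sum_{1\leq j<m}p_j\Delta_j(\xi)\Bigr\|_2\leq2R^{-3d}.
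\]
Call a pair \((\xi,\xi')\) \emph{resonant} if \(|k\xi+k'\xi'|<R^\delta\) for
some integers \(1\leq|k|\leq2m\), \(|k'|\leq2m\). Since
\(b^2R^{\delta\alpha}=R^{\delta\alpha/2}\), the bounds \eqref{eq:one} and
\eqref{eq:two} give
\[
 |\E\Delta(\xi)|\leq CR^{-3d},\qquad
 |\E\Delta(\xi)\Delta(\xi')|\leq CR^{-3d}\quad\text{for nonresonant pairs}.
\]

\step{Step 4: the second moment.}
We have \(G(z)\leq R^{-d}\) for \(z\leq\ell-\sqrt d\). Thus \eqref{eq:tail}
and \eqref{eq:small} imply \(\E G(f)\leq R^{-\kappa+o(1)}\). As
\(|\Delta|\leq1\),
\[
 \E\Delta(\xi)^2\leq\E|\Delta(\xi)|\leq2\E G(f)+|\E\Delta(\xi)|
 \leq R^{-\kappa+o(1)}.
\]
The resonant pairs occupy a proportion at most \(Cm^2R^{\delta d-d}\) of
\(\mathcal A_R^2\). Using the Cauchy--Schwarz inequality on them, we find
\[
 \E(\av\Delta)^2\leq R^{\delta d-d-\kappa+o(1)}+CR^{-3d}
 =o(R^{-2\kappa-2\delta}).
\]
Together with \eqref{eq:first}, this shows that
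\(\av G(f)\geq\frac14R^{-\kappa-\delta}\) with probability tending to one.

On that event, \(f\geq\ell-\sqrt d\) on a proportion of \(\mathcal A_R\)
greater than \(R^{-d}\). By \eqref{eq:small}, with probability tending to one,
\(|f_1-f|>1\) on a proportion less than \(R^{-d}\). Hence
\[
 \PP\Bigl(\max_{\mathcal A_R}f_1\geq\ell-\sqrt d-1\Bigr)\to1.
\]
Almost surely this event occurs for infinitely many dyadic \(R\). It remains
to let \(\kappa\uparrow d\).
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemmas~\ref{lem:trap} and~\ref{lem:uniform}, almost surely, for all small
\(r\) and all \(z,z'\in F_\alpha\),
\begin{equation}\label{eq:holder}
 |z-z'|\leq r\quad\Longrightarrow\quad
 |\nn(z)-\nn(z')|\leq Cr^\alpha\log(1/r).
\end{equation}
So \(\nn\) is H\"older continuous of every order below \(\alpha\), and
\(\alpha\dim\nn(A)\leq\dim A\) for each of the four dimensions.

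For the converse we use the adaptive covering of~\cite[Section~5]{kuk}, now
with the uniform bound~\eqref{eq:uniform}. Let \(B\) be a cap of radius
\(1/t\), with \(t\) large and dyadic. The points of \(\nn^{-1}(B)\) have the
same coefficient \(a_k\) whenever \(H_k\) misses \(B\). Group these points by
their coefficients at the \(M_t(B)\) remaining indices with
\(\Gamma_k\leq t\). Each group has diameter at most \(V_t(B)\). Distinct
groups correspond to distinct cells of an arrangement of \(M_t(B)\) great
spheres, and there are at most \(C(1+M_t(B))^N\) such cells.

Thus the preimage of \emph{every} cap of radius \(1/t\) is covered by
\(C\log^Nt\) sets of diameter at most \(Ct^{-1/\alpha}\log t\). Applying this
to covers of \(\nn(A)\) gives \(\dim A\leq\alpha\dim\nn(A)\) for the Hausdorff
dimension and both Minkowski dimensions. The packing dimension of a set is the
infimum, over its countable covers, of the supremum of the upper Minkowski
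dimensions of the pieces. So the inequality holds for it as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:upper} and~\ref{thm:lower} give \eqref{eq:main}, and hence
\(\dimF F_\alpha\geq N\alpha\). Since \(\nn(F_\alpha)=\Sph\),
Theorem~\ref{thm:uniform} shows that the other three dimensions equal
\(N\alpha\). Finally, \(\dimF F_\alpha\leq\dimH F_\alpha\).
\end{proof}

\section{Packing measure}\label{sec:packing}

\subsection{Counting thin cells}

As is customary for Poisson hyperplanes (see, for example, \cite{bonnet}), we
count small cells through their inscribed balls. Write a cell at time \(t\) as
\(Q=\{v:\ip v{y_k}>0\text{ for }\Gamma_k\leq t\}\), where \(y_k=\pm\eps_k\).
Let \(p\neq0\) be the point of the convex hull of the \(y_k\) nearest to the
origin, and call \(\varrho(Q)=|p|\) the \emph{depth} of \(Q\). If
\(t<\Gamma_1\), put \(\varrho(Q)=1\).

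Since \(\ip p{y_k}\geq|p|^2\), the cell contains the open cap of radius
\(|p|\) about \(p/|p|\). Thus
\begin{equation}\label{eq:depth}
 \sigma(Q)\geq c\,\varrho(Q)^N.
\end{equation}
By Carath\'eodory's theorem in the hyperplane \(\ip p\cdot=|p|^2\), the point
\(p\) is a convex combination of at most \(d\) of the \(y_k\). We call them a
\emph{basis} of \(Q\). A basis determines \(p\), as the nearest point of its
own convex hull, and hence determines the cell at time \(t\).

If the convex hull of \(i\leq d\) unit vectors meets \(B(0,a)\), then one of
them is within \(da\) of the span of the others. The belt estimate gives
\begin{equation}\label{eq:basis}
 \sigma^{\otimes i}\{(y_1,\ldots,y_i):
 \operatorname{conv}(y_1,\ldots,y_i)\cap B(0,a)\neq\varnothing\}\leq Ca.
\end{equation}

\begin{proposition}[light balls]\label{prop:light}
Let \(0<\lambda\leq1\) and \(t\geq C\). There is a random variable
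\(L_t(\lambda)\) with \(\E L_t(\lambda)\leq C\lambda^{1/N}t^N\) that bounds
the size of every disjoint family of balls \(B(z,t^{-1/\alpha})\),
\(z\in F_\alpha\), each of \(\mu\)-mass at most \(\lambda t^{-N}\).
\end{proposition}

\begin{proof}
Put \(r=t^{-1/\alpha}\). For a centre \(z\), let \(T=2^jt\), \(j\geq0\), be
the first such time with \(V_T(Q_T(z))\leq r\). It exists because
\(\sum\gamma_k<\infty\). By Lemma~\ref{lem:faces}, distinct centres give
distinct pairs \((T,Q_T(z))\). By \eqref{eq:cell-mass} and \eqref{eq:depth},
the depth of \(Q_T(z)\) is at most \(a=C\lambda^{1/N}/t<1\). If \(j\geq1\),
the cell \(Q'\) at time \(T/2\) containing it has \(V_{T/2}(Q')>r\). Let
\(L_t(\lambda)\) count all pairs \((T,Q)\) with these last two properties.

We sum over bases by the Mecke formula (Proposition~\ref{prop:mecke}). For a
given basis, \(Q'\) is the cell of the fixed direction \(p/|p|\). Adding the
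at most \(d\) atoms of the basis to the process can only shrink this cell, so
it increases \(V_{T/2}(Q')\) by at most \(d(T/2)^{-1/\alpha}\). By
\eqref{eq:cell-moment} with \(q=d+1\), the condition \(V_{T/2}(Q')>r\)
therefore has probability at most \(C2^{-j(d+1)}\). With~\eqref{eq:basis},
\[
 \E L_t(\lambda)\leq C\sum_{j\geq0}(2^jt)^d\,a\,2^{-j(d+1)}
 \leq C\lambda^{1/N}t^N.\qedhere
\]
\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
\step{Step 1: the convergent case.}
For dyadic \(t\) put \(\psi_t=\psi((t/2)^{-1/\alpha})\). Then
\(\sum_t\psi_t^{d/N}<\infty\). Fix an integer \(K\geq1\). In a packing of
\(F_\alpha\), assign level \(t\) to a ball whose radius \(r\) lies in
\([t^{-1/\alpha},(t/2)^{-1/\alpha})\). For such a ball,
\(\varphi(r)\leq2^Nt^{-N}\psi_t\).

The balls whose mass exceeds \(K\psi_tt^{-N}\), where \(t\) is their level,
contribute at most \(2^N/K\) in total. The other balls of level \(t\)
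contribute at most \(2^Nt^{-N}\psi_tL_t(K\psi_t)\). For large \(t\) this
variable has expectation at most \(CK^{1/N}\psi_t^{d/N}\). So these variables
are almost surely summable, and their tail sums tend to zero. Hence
\(\mathcal P_0^\varphi(F_\alpha)\leq2^N/K\) for every \(K\).

\step{Step 2: the divergent case.}
Fix \(\delta\in(0,1)\) and put
\[
 r_t=c_0t^{-1/\alpha},\qquad a_t=\delta t^{-1}\min\{1,\psi(r_t)\}^{1/N}.
\]
Then \(\sum_t(ta_t)^d=\infty\). By \eqref{eq:trap-prob} and independence, each
fixed \(u\) is almost surely \((t,a_t)\)-trapped for infinitely many dyadic
\(t\). For large such \(t\), \eqref{eq:trap} gives
\(\mu(B(X(u),r_t))\leq C\delta^N\varphi(r_t)\). By Fubini's theorem, almost
surely,
\[
 \liminf_{r\downarrow0}\frac{\mu(B(z,r))}{\varphi(r)}=0
 \qquad\text{for \(\mu\)-almost every }z.
\]
We conclude by the density argument of Taylor and Tricot~\cite{tt}. Any
countable cover of \(F_\alpha\) contains a set \(A\) of positive outer
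\(\mu\)-measure. For any \(K\), Proposition~\ref{prop:vitali} covers almost
all of \(A\) by disjoint, arbitrarily small balls centred in \(A\) with
\(\varphi(r)\geq K\mu(B(z,r))\). Thus \(\mathcal P_0^\varphi(A)=\infty\).
\end{proof}

\section{Multifractal spectrum}\label{sec:spectrum}

\subsection{Covering the thin cells}

A cell of small depth may be long, so it is not enough to count such cells.
Let \(K_t(a)\) be the union of the closures of all cells at time \(t\) with
depth at most \(a\).

\begin{lemma}[covering estimate]\label{lem:cover}
For \(t\geq1\) and \(0<a\leq1/2\), the least number of caps of radius \(a\)
covering \(K_t(a)\) has expectation at most \(Ct^da\log^N(1/a)\).
\end{lemma}

\begin{proof}
The covering number is at most \(Ca^{-N}\) times the measure of the
\(a\)-neighbourhood of \(K_t(a)\). So it suffices to show that a fixed \(u\)
lies in this neighbourhood with probability at most \(C(ta)^d\log^N(1/a)\).

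If it does, there are signed directions \(y_1,\ldots,y_j\), \(j\leq d\), of
distinct atoms up to time \(t\), and convex coefficients \(\lambda_i\), with
\[
 \Bigl|\sum_i\lambda_iy_i\Bigr|\leq a,\qquad\ip u{y_i}\geq-a,\qquad
 \lambda_1\geq1/d.
\]
It follows that \(\lambda_i|\ip u{y_i}|\leq2a\). For \(i\geq2\), let \(l_i\)
be the least of \(a,2a,4a,\ldots\) that is at least \(\lambda_i\). Then
\[
 |\ip u{y_i}|\leq\frac{4a}{l_i}\quad(i\geq2),\qquad
 y_1\in W=B(0,da)+\sum_{i\geq2}[-dl_i,dl_i]\,y_i.
\]
Fix the \(l_i\), and let the \(y_i\) be independent and uniform. The
conditions on \(y_2,\ldots,y_j\) have probability at most
\(C\prod_i(a/l_i)\). The set \(W\) is convex and contains the origin, so it
contains the cone \([0,1]\cdot(W\cap\Sph)\). Hence
\[
 \sigma(W\cap\Sph)\leq C\operatorname{vol}W\leq Ca^d\prod_i(l_i/a).
\]
The total probability is thus at most \(Ca^d\). There are at most
\(C\log^N(1/a)\) choices of the \(l_i\), and the Mecke formula contributes a
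factor at most \(Ct^d\).
\end{proof}

\subsection{Finding small traps}

\begin{lemma}[a trap near a given direction]\label{lem:many}
There is \(c_2>0\) with the following property. Let \(t\geq1\),
\(a\leq1/t\), and suppose that \(R=(t^da)^{-1/N}\leq c_2\). For each \(u_0\)
there is an event of probability at least \(c\), determined by the atoms with
\(t/2<\Gamma_k\leq t\), on which \(B_S(u_0,CR)\) contains a \((t,a)\)-trap.
\end{lemma}

\begin{proof}
Note that \(a\leq1/t\leq R\). In the notation of Subsection~\ref{sec:traps},
take \(y_i\in B_S(e_i,c_1)\) with \(|\ip{y_i}{u_0}|\leq R\) for
\(1\leq i\leq N\). Let \(p\in u_0^\perp\) solve the \(N\) equations
\(\ip{y_i}{u_0+p}=a/2\), and put \(w=(u_0+p)/|u_0+p|\). Then \(|p|\leq CR\),
and \(y_i\in A_i(w,a)\) if \(c_2\) is small. Call \((y_0,\ldots,y_N)\)
\emph{tight} if in addition \(y_0\in A_0(w,a)\).

Let \(W\) count the tight tuples among the directions with
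\(t/2<\Gamma_k\leq t\). Each of them makes its point \(w\) a trap, and
\(\E W\asymp t^dR^Na=1\).

All entries of a tight tuple satisfy \(|\ip{y_i}{u_0}|\leq CR\) and
\(|\ip{y_i}{u_0+p}|\leq a\). So any \(N\) of them determine \(p\) up to an
error \(Ca\), and confine the last one to a belt of width \(Ca\). If all but
\(j\geq1\) entries are prescribed, the tight completions therefore have
measure at most \(CR^{j-1}a\). Since \(tR\geq1\), the Mecke formula gives
\[
 \E W^2\leq\E W\Bigl(1+C\sum_{j=1}^dt^jR^{j-1}a\Bigr)\leq C.
\]
Hence \(\PP(W>0)\geq(\E W)^2/\E W^2\geq c\).
\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Write \(\beta=\kappa N\alpha\) and \(s(\kappa)=(d-\kappa)/\kappa\). By
\eqref{eq:holder}, \(\overline d\geq N\alpha\) on \(F_\alpha\). In view of
Theorem~\ref{thm:uniform}, we must show that \(\overline d\leq dN\alpha\)
everywhere, and that \(\nn(E_\beta)\) is nonempty and has Hausdorff dimension
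\(s(\kappa)\) for \(1\leq\kappa\leq d\).

\step{Step 1: the upper bound.}
For rational \(\kappa'>1\), let \(K^{\kappa'}\) be the set of directions lying
in \(K_t(t^{-\kappa'})\) for infinitely many dyadic \(t\). By
Lemma~\ref{lem:cover}, almost surely \(\dimH K^{\kappa'}\leq s(\kappa')\) if
\(\kappa'\leq d\), and \(K^{\kappa'}=\varnothing\) if \(\kappa'>d\).

Suppose that \(\overline d(z)>\kappa'N\alpha\). For some \(\kappa''>\kappa'\)
there are arbitrarily small \(r\) with
\(\mu(B(z,r))\leq r^{\kappa''N\alpha}\). Take the least dyadic \(t\) with
\(Ct^{-1/\alpha}\log t\leq r\), where \(C\) is the constant
in~\eqref{eq:uniform}. Then \eqref{eq:cell-mass} and \eqref{eq:depth} give
\(\varrho(Q_t(z))\leq Cr^{\kappa''\alpha}\leq t^{-\kappa'}\) for small \(r\).
So \(\nn(z)\in K^{\kappa'}\).

For every real \(\kappa\geq1\), the set
\(G_\kappa=\nn(\{\overline d>\kappa N\alpha\})\) is therefore contained in
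\(\bigcup_{\kappa'>\kappa}K^{\kappa'}\). Consequently,
\begin{equation}\label{eq:null}
 \mathcal H^{s(\kappa)}(G_\kappa)=0\quad(1\leq\kappa<d),\qquad
 G_d=\varnothing.
\end{equation}
For \(1<\kappa\leq d\), letting \(\kappa'\uparrow\kappa\) gives
\(\dimH\nn(E_\beta)\leq s(\kappa)\). For \(\kappa=1\), \eqref{eq:null} shows
that \(\nn(E_\beta)\) has full measure, which settles this case.

\step{Step 2: traps for all exponents at once.}
For \(1<\kappa\leq d\) put
\[
 l_j=\min\{\lceil\kappa j\rceil,\ dj-\lceil\sqrt j\,\rceil\},\qquad
 a_j=2^{-l_j},\qquad R_j=(2^{dj}a_j)^{-1/N}\leq2^{-\sqrt j/N}.
\]
Fix \(u_0\). For large \(j\), Lemma~\ref{lem:many} applies with
\((t,a)=(2^j,a_j)\), and its events are independent for different \(j\). As
\(\kappa\) varies, the vector \((l_j)_{J<j\leq2J}\) takes at most \(CJ^2\)
values. For each value, all \(J\) events fail with probability at most
\((1-c)^J\). By the Borel--Cantelli lemma and Fubini's theorem, the following
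holds almost surely: for almost every \(u_0\) and every \(\kappa\), the cap
\(B_S(u_0,CR_j)\) contains a \((2^j,a_j)\)-trap for infinitely many \(j\).

\step{Step 3: the lower bound.}
Fix such a realization and \(\kappa\). Choose a finite \(R_j\)-net \(W_j\) in
the set of \((2^j,a_j)\)-traps. By Step~2, almost every direction belongs to
infinitely many of the caps \(B_S(w,CR_j)\), \(w\in W_j\). Let \(T_\kappa\)
consist of the directions in infinitely many of the caps \(B_S(w,a_j/3)\).

If \(\kappa<d\), then \(R_j^N\asymp a_j^{s(\kappa)}\), and
Proposition~\ref{prop:mtp} gives \(\mathcal H^{s(\kappa)}(T_\kappa)=\infty\).
If \(\kappa=d\), then \(T_\kappa\neq\varnothing\) by Baire's theorem, because
\(\bigcup_{j\geq J}W_j\) is dense for each \(J\).

Since \(l_j/j\to\kappa\), \eqref{eq:trap} shows that
\(\overline d(X(u))\geq\kappa N\alpha\) for \(u\in T_\kappa\). Thus
\(T_\kappa\setminus G_\kappa\subset\nn(E_\beta)\), and \eqref{eq:null}
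completes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Exact uniformity of the directions was used only to identify \(\Lambda\). In
the proofs of Theorems~\ref{thm:uniform}--\ref{thm:spectrum} and of
\eqref{eq:rough}, their law enters only through upper and lower bounds by
multiples of \(\sigma\). These results, and with them the Salem property,
therefore hold for every spectral measure whose density is bounded away from
zero and infinity.

Some hypothesis is needed for the Salem property. Let \(d=4\) and let the
directions be uniform on the union of two orthogonal great circles. Then
\(F_\alpha\) is a product of two planar sets of dimension \(\alpha\), so
\(\dimH F_\alpha\geq2\alpha\). Projection onto a factor preserves Fourier
decay, so \(\dimF F_\alpha\leq\alpha\). We do not know which spectral measures
give a Salem set.

A second question concerns the lower local dimension of \(\mu\). By
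\eqref{eq:holder} it is at least \((d-1)\alpha\) everywhere, and by
\eqref{eq:null} equality holds \(\mu\)-almost everywhere. We have not
determined whether exceptional points exist for \(d\geq3\). They would require
nested cells that stay abnormally thin at all large times.

\appendix

\section{Technical computations}\label{app:technical}

\subsection{Mean dispersion}\label{app:mean}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Write \(u\sim v\) if \(u\) and \(v\) lie in the same one of the sets
\(\pm B_i\). By antipodal symmetry,
\[
 \E D_g=t^N\iint_{u\sim v}\overline{g(u)}g(v)\,
 \E e^{i\ip\xi{X(v)-X(u)}}\,\sigma(\dd u)\sigma(\dd v).
\]
Lemma~\ref{lem:cluster}, with \(m=2\), \(J=\{1\}\), \(\xi'=0\) and separation
\(|u-v|\), bounds the modulus of the expectation by
\(\exp\{-ct|u-v||P_ue|^\alpha\}\). Integration in \(v\) gives~\eqref{eq:mean}.

For the limit, we may keep \(e\) fixed by rotational invariance. Since
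\(|P_ue|^{-N\alpha}\) is integrable, the same bound shows that the pairs with
\(|u-v|>K/t\) contribute an amount tending to zero as \(K\to\infty\),
uniformly in \(t\). Fix \(K\). Once \(tb>K\), any two points of \(U\) within
distance \(K/t\) satisfy \(u\sim v\). So on \(\{|u-v|\leq K/t\}\) all
restrictions involving the system can be dropped, at a cost of at most
\(CK^Nb/h\to0\).

Substitute \(v=(u+w/t)/|u+w/t|\) with \(w\in u^\perp\), so that
\(t^N\sigma(\dd v)=(1+o(1))s_d^{-1}\dd w\). Apply \eqref{eq:char} to
\[
 \phi(x)=\ip\xi x\bigl(\1_{\{\ip vx>0\}}-\1_{\{\ip ux>0\}}\bigr)
\]
in the coordinates
\[
 x=\frac{\omega+zu}{\sqrt{1+z^2}},\quad\omega\in\Sph\cap u^\perp,\qquad
 \sigma(\dd x)=s_d^{-1}(1+z^2)^{-d/2}\dd z\dd\omega.
\]
The difference of indicators equals \(\sgn\ip w\omega\) for \(z\) between
\(0\) and \(-\ip w\omega/t\), and vanishes elsewhere. Identify \(u^\perp\)
with \(\R^N\) so that the first axis points along \(P_ue\). As
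\(|\xi|^\alpha=t\), we obtain
\[
 \E e^{i\ip\xi{X(v)-X(u)}}\longrightarrow\exp\{-|P_ue|^\alpha\Psi(w)\}.
\]
Use dominated convergence, let \(K\to\infty\), and note that \(\Psi\) is
positively homogeneous of degree one. The result is
\[
 \E D_g\longrightarrow\Lambda_\delta=\frac1{s_d}\int_{\R^N}e^{-\Psi(w)}\dd w
 \int_{\{|P_ue|>\delta\}}|P_ue|^{-N\alpha}\,\sigma(\dd u).
\]
The first integral is positive, as shown next, so
\(\Lambda_\delta\leq\Lambda_0=\Lambda\).
\end{proof}

\subsection{Positivity of the constant}\label{app:positive}

The second integral in \eqref{eq:Lambda} is finite because \(N\alpha<N\). For
the first, note that \(\re\Psi\) is a norm and \(e^{-\re\Psi}\) is the
characteristic function of a symmetric \(1\)-stable vector. This vector has a
continuous density \(p\). Since \(\operatorname{Im}\Psi\) is linear, Fourier
inversion gives \(\int e^{-\Psi}\dd w=(2\pi)^Np(x_0)\) for some \(x_0\).

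By stability, \(p(x)=2^N(p*p)(2x)\). So the open set \(\{p>0\}\) is closed
under taking midpoints, and is therefore convex. It lies in no half-space,
because every one-dimensional marginal is a nondegenerate Cauchy law. Hence it
is all of \(\R^N\), and \(\Lambda>0\).

\section{Standard facts used in the proof}\label{app:standard}

In the first two statements, \(\Pi\) is a Poisson process with
\(\sigma\)-finite intensity \(\nu\).

\begin{proposition}[{Mecke formula; see \cite[Theorem~4.4]{lp}}]
\label{prop:mecke}
For measurable \(H\geq0\), the sum of \(H(x_1,\ldots,x_j;\Pi)\) over ordered
tuples of distinct atoms has expectation
\[
 \int\E H(x_1,\ldots,x_j;\Pi+\delta_{x_1}+\cdots+\delta_{x_j})\,
 \nu(\dd x_1)\cdots\nu(\dd x_j).
\]
\end{proposition}

\begin{proposition}[{Wu \cite[Proposition~3.1]{wu}}]\label{prop:wu}
Let \(D=D(\Pi)\) be bounded, and put
\(\nabla_xD=D(\Pi+\delta_x)-D(\Pi)\). If \(|\nabla_xD|\leq\beta\) and
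\(\int(\nabla_xD)^2\nu(\dd x)\leq v\) almost surely, with constants
\(\beta,v>0\), then
\[
 \PP(|D-\E D|>r)\leq2\exp\Bigl\{-\frac r{2\beta}
 \log\Bigl(1+\frac{\beta r}v\Bigr)\Bigr\},\qquad r>0.
\]
\end{proposition}

\begin{proposition}[{Vitali covering theorem; see \cite[Theorem~2.8]{mattila}}]
\label{prop:vitali}
Let \(\mu\) be a Radon measure on \(\R^d\) and \(A\subset\R^d\). If a family
of closed balls contains arbitrarily small balls centred at each point of
\(A\), then a countable disjoint subfamily covers \(\mu\)-almost all of \(A\).
\end{proposition}

\begin{proposition}[{mass transference; Beresnevich and Velani
\cite[Theorem~3]{bv}}]\label{prop:mtp}
Let \(0<s<N\), \(C>0\), \(w_i\in\Sph\) and \(r_i\to0\). If \(\sigma\)-almost
every direction lies in infinitely many of the caps
\(B_S(w_i,Cr_i^{s/N})\), then
\(\mathcal H^s\bigl(\limsup_iB_S(w_i,r_i)\bigr)=\infty\).
\end{proposition}

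This is the metric-space form of the principle, applied on \(\Sph\) with the
gauge \(C^Nr^s\).

\begin{thebibliography}{99}

\bibitem{bv} V.~Beresnevich and S.~Velani. A mass transference principle and
the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.}
164 (2006), 971--992.

\bibitem{bonnet} G.~Bonnet. Small cells in a Poisson hyperplane tessellation.
\emph{Adv. in Appl. Math.} 95 (2018), 31--52.

\bibitem{cco} M.~Carri\`ere, M.~Cuturi and S.~Oudot. Sliced Wasserstein kernel
for persistence diagrams. \emph{Proc. 34th International Conference on Machine
Learning} (2017), 664--673.

\bibitem{dmz} Yu.~Davydov, I.~Molchanov and S.~Zuyev. Strictly stable
distributions on convex cones. \emph{Electron. J. Probab.} 13 (2008),
259--321.

\bibitem{dp} Yu.~Davydov and V.~Paulauskas. Remarks on random countable stable
zonotopes. \emph{Statist. Probab. Lett.} 153 (2019), 187--191.

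\bibitem{ft} B.~E.~Fristedt and S.~J.~Taylor. The packing measure of a general
subordinator. \emph{Probab. Theory Related Fields} 92 (1992), 493--510.

\bibitem{gine} E.~Gin\'e and M.~G.~Hahn. Characterization and domains of
attraction of \(p\)-stable random compact sets. \emph{Ann. Probab.} 13 (1985),
447--468.

\bibitem{hp} J.~Hawkes and W.~E.~Pruitt. Uniform dimension results for
processes with independent increments. \emph{Z. Wahrsch. Verw. Gebiete} 28
(1974), 277--288.

\bibitem{ht} X.~Hu and S.~J.~Taylor. The multifractal structure of stable
occupation measure. \emph{Stochastic Process. Appl.} 66 (1997), 283--299.

\bibitem{kahane} J.-P.~Kahane. \emph{Some Random Series of Functions}. 2nd ed.
Cambridge University Press, 1985.

\bibitem{kuk} M.~Kukushkin. Hausdorff dimension of the set of extreme points
of a random countable stable zonotope. arXiv:2608.28004 (2026).

\bibitem{lp} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
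Cambridge University Press, 2017.

\bibitem{mattila} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean
Spaces}. Cambridge University Press, 1995.

\bibitem{tt} S.~J.~Taylor and C.~Tricot. Packing measure, and its evaluation
for a Brownian path. \emph{Trans. Amer. Math. Soc.} 288 (1985), 679--699.

\bibitem{wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson
point processes and several applications. \emph{Probab. Theory Related Fields}
118 (2000), 427--438.

\end{thebibliography}
\end{document}
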